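\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}

\begin{document}

\title[Singularity of the excursion set density]{Singularity of the excursion set density of planar Gaussian fields at the critical level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The density $c_{ES}(\ell)$ of excursion set components of a planar Gaussian field plays the role of the free energy of percolation, and is conjectured to be singular at the critical level $\ell=0$. We prove that it is singular for typical fields. For every $\beta>0$, the density of a generic isotropic, positively correlated field with covariance $o(|x|^{-\beta})$ has only finitely many derivatives at zero. The same holds for almost every member of explicit families with covariance of order $|x|^{-\beta}$, and for these zero is the only singular level. When $\beta$ is small we determine the critical exponent: the singularity has order exactly $4/\beta$, as predicted by hyperscaling and the extended Harris criterion. The results follow from a monotonicity of the density with respect to the covariance.
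\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth, centred, stationary Gaussian field $f$ on $\R^2$ with covariance function $K$. Let $N_{ES}(R,\ell)$ and $N_{LS}(R,\ell)$ count the components of $\{f\ge\ell\}$ and of $\{f=\ell\}$ which lie inside the disc $B(R)$. By the work of Nazarov and Sodin \cite{NS} (see also \cite{KW,BMM1}), the limits
\[
c_{ES}(\ell)=\lim_{R\to\infty}\frac{\E N_{ES}(R,\ell)}{\pi R^2},\qquad
c_{LS}(\ell)=\lim_{R\to\infty}\frac{\E N_{LS}(R,\ell)}{\pi R^2}
\]
exist under mild conditions. The excursion sets have a percolation transition at $\ell=0$ \cite{MRV}. The question we study is whether these functionals detect it.

For Bernoulli percolation the analogous quantity is the mean number $\kappa(p)$ of clusters per vertex. Sykes and Essam \cite{SE} derived the critical points of several planar lattices from the hypothesis that $\kappa$ is singular at $p_c$ and nowhere else. Scaling theory predicts a singular part of order $|p-p_c|^{2\nu}$, where $\nu=4/3$ is the correlation length exponent. Kesten \cite{Kes} proved that $\kappa$ is twice differentiable on the square lattice, but the existence of the singularity has been a long-standing problem (see \cite[Chapters 4 and 9]{Gri}). A preprint of Zhang \cite{Zha} announces it for the triangular lattice, using the exact arm exponents of that model.

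Beliaev, McAuley and Muirhead \cite{BMM2} proved that $c_{ES}$ and $c_{LS}$ are $C^1$ for a class of fields containing the Bargmann-Fock field. They conjectured that, in the percolation universality class, both are analytic away from zero and have two but not three derivatives at zero. Their only singular examples are periodic fields. To our knowledge, no field with decaying correlations was known to have a singularity of any order.

We prove that a singularity at zero is the typical behaviour, for every polynomial rate of decay of $K$ (Theorems \ref{t:generic} and \ref{t:as}). We also compute its order for strongly correlated fields. If $K(x)$ is of order $|x|^{-\beta}$ with $\beta<3/2$, the extended Harris criterion \cite{WH,Wei} predicts $\nu=2/\beta$, and hyperscaling then predicts a singularity of order $|\ell|^{4/\beta}$. We confirm this for typical such fields when $\beta$ is small (Corollary \ref{c:exp}).

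These results fall short of the conjecture in \cite{BMM2} in two ways. They concern typical covariances, and do not decide the question for a prescribed one such as that of the Bargmann-Fock field. Also, for rapidly decaying covariances our bound on the number of derivatives is finite but larger than the conjectured one.

The obstacle to proving a singularity is cancellation. Components of diameter $r$ contribute a narrow bump to $c_{ES}$, centred near zero. But a sum of ever narrower positive bumps can be smooth. Indeed $c_{ES}(\ell)-c_{ES}(-\ell)$ is entire, so the odd parts of the bumps do cancel. We therefore study how $c_{ES}$ responds when $K$ is increased at distances of order $r$ only. The number of components is a supermodular function of the field, and this makes the response non-negative. We show that it is polynomially large at $\ell=0$, and negligible outside a polynomially small window. So each scale supplies a separate parameter, on which the fine structure of $c_{ES}$ at zero depends strictly monotonically. Cancellation can then occur only for exceptional parameters.

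Several ingredients come from earlier work. Supermodularity of the cluster count is what underlies the FKG inequality for the random-cluster model. We combine it with the Gaussian interpolation used in Slepian's inequality; interpolation was applied to the variance of component counts in \cite{BMM3}. Our bound on the critical window uses the multi-scale form of the OSSS inequality from \cite{Mui}, the exploration of level lines from \cite{DM}, and the threshold saddle point of \cite{MRV}. The opposite bound $\nu\ge2/\beta$ was proved for Cauchy fields in \cite{MS}. Differentiating a cluster count to control four-arm events goes back to \cite{AKN} and to Garban's appendix to \cite{SS}. Obtaining typical irregularity by randomising one coefficient per scale is a classical device, see \cite{Hun}.

\section{Main results}

We write $B(z,r)$ for a disc and $A(z;r,R)$ for an annulus, omitting $z$ when it is the origin. All our fields are isotropic with $K\to0$ at infinity. After normalisation they satisfy the standing assumptions of \cite{BMM1,BMM2}, by \cite[Lemma A.2]{BMM2}. It is shown in those papers that
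\[
c_{LS}(\ell)=c_{ES}(\ell)+c_{ES}(-\ell),\qquad c_{ES}(\ell)-c_{ES}(-\ell)=C_K\,\ell\, e^{-\ell^2/(2K(0))}
\]
for a constant $C_K$. Hence $c_{LS}-2c_{ES}$ is entire, and the results of Sections \ref{ss:sing} and \ref{ss:exp} hold equally for $c_{LS}$. We measure the singularity by
\[
\mathcal E_m(\eta)=\inf_P\ \sup_{|\ell|\le\eta}|c_{ES}(\ell)-P(\ell)|,
\]
where $P$ ranges over polynomials of degree at most $m$. If $c_{ES}$ is $m$ times differentiable at zero, then $\mathcal E_m(\eta)=o(\eta^m)$ as $\eta\to0$.

\subsection{Existence of the singularity}\label{ss:sing}

For $\beta>0$, let $\mathcal K_\beta$ be the set of non-zero, radial, non-negative covariance functions $K\in C^6(\R^2)$ with $\partial^\alpha K(x)=o(|x|^{-\beta})$ for $|\alpha|\le6$. We give it the norm $\max_{|\alpha|\le6}\sup_x(1+|x|)^\beta|\partial^\alpha K(x)|$. It is an open subset of a closed cone in a Banach space, and so is a Baire space.

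\begin{theorem}\label{t:generic}
For every $\beta>0$ there is an integer $m$ such that, for all $K$ in a dense $G_\delta$ subset of $\mathcal K_\beta$, the functional $c_{ES}$ is not $m$ times differentiable at $0$.
\end{theorem}

This follows from a probabilistic statement about fields built from independent layers. A \emph{kernel} is a smooth map $\Theta$ from $\R^2$ to a separable Hilbert space, supported in $B(1)$, such that $\langle\Theta(x),\Theta(y)\rangle$ is non-negative and unchanged when one orthogonal map is applied to both $x$ and $y$. Any non-negative radial function in $C_c^\infty(B(1))$ is an example. The convolution $\Theta\star W$ with a white noise valued in the same space has the radial, non-negative covariance $k_\Theta(x)=\int\langle\Theta(x+y),\Theta(y)\rangle dy$.

Fix a smooth radial $q\ge0$ with $\int q=1$, supported in $B(0.01)$. Let $v_1,v_2$ be the indicators of $B(0.1)$ and $A(0.2,0.9)$, normalised in $L^2$, and set
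\[
\psi_i=q*v_i,\qquad k=q*q+\psi_1*\psi_1+\psi_2*\psi_2,\qquad b=2\,\psi_1*\psi_2 .
\]
The functions $\psi_1,\psi_2$ have disjoint supports, so $b\ge0$ vanishes near the origin.

\begin{assumption}\label{a:main}
There are $\beta>0$, $\Lambda\ge0$ and kernels $(\Theta_j)_{j\ge0}$, with $\|\Theta_j\|_{C^6}\le\Lambda$ for $j\ge1$, such that $f$ has covariance
\[
K^a(x)=\sum_{j\ge0}2^{-j\beta}\,(k_{\Theta_j}+k+a_jb)(2^{-j}x)
\]
for a sequence $a=(a_j)\in[0,1]^{\mathbb N}$.
\end{assumption}

Such a covariance is of order $|x|^{-\beta}$ at infinity. There is no bound on $\Theta_0$, so after rescaling the assumption covers arbitrarily weak perturbations of $k_{\Theta_0}$. We regard $\beta$ and $(\Theta_j)$ as fixed, and `almost every $a$' refers to the product of Lebesgue measures.

\begin{theorem}\label{t:as}
Let $f$ satisfy Assumption \ref{a:main}.
\begin{enumerate}
\item For every $a$, $c_{ES}$ is $C^\infty$ on $\R\setminus\{0\}$.
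\item There is $s_0=s_0(\beta,\Lambda)<\infty$ such that, for almost every $a$ and every $m$, we have $\mathcal E_m(\eta)\ge\eta^{s_0}$ for all small $\eta$.
\end{enumerate}
\end{theorem}

Thus, for almost every $a$, the critical level is the unique singular point of $c_{ES}$. This is the Gaussian counterpart of the hypothesis of Sykes and Essam. It includes all $\beta>3/2$, where the fields are predicted to belong to the percolation universality class.

\subsection{The critical exponent}\label{ss:exp}

The order of the singularity is governed by the width of the critical window.

\begin{definition}
We call $\gamma\in(0,\beta/2]$ a \emph{window exponent} if for every $\delta>0$ there is $M$ such that, for all $R\ge1$ and all $a$, the set $\{f>-MR^{-\gamma}\}$ crosses $[0,3R]\times[0,R]$ lengthwise with probability at least $1-\delta$.
\end{definition}

\begin{proposition}\label{p:window}
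There is $\beta_0=\beta_0(\Lambda)\in(0,1/2]$ such that, under Assumption \ref{a:main}, $\frac12\min\{\beta,\beta_0\}$ is a window exponent.
\end{proposition}

\begin{theorem}\label{t:exp}
Let $f$ satisfy Assumption \ref{a:main} with $\beta<2$, and suppose that $\beta/2$ is a window exponent.
\begin{enumerate}
\item For every $a$, $c_{ES}$ belongs to the H\"older class $C^s(\R)$ for all $s<4/\beta$.
\item For almost every $a$ and every $m\ge4/\beta$,
\[
\mathcal E_m(\eta)=\eta^{4/\beta+o(1)}\qquad\text{as }\eta\to0 .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:exp}
The conclusions of Theorem \ref{t:exp} hold for every field satisfying Assumption \ref{a:main} with $\beta\le\beta_0$.
\end{corollary}

\begin{remark}
The extended Harris criterion predicts that $\beta/2$ is a window exponent for all $\beta<3/2$. If so, Theorem \ref{t:exp} gives two but not three derivatives for $4/3<\beta<3/2$. The exponent then tends to the predicted percolation value $8/3$ as $\beta\uparrow3/2$.
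\end{remark}

\subsection{Monotonicity}

The lower bounds above come from the following description of the effect of a single parameter. We write $c^a_{ES}$ for the functional associated with $K^a$.

\begin{theorem}\label{t:mono}
Let Assumption \ref{a:main} hold and let $\gamma$ be a window exponent. Suppose that $a$ and $a'$ agree except that $a'_j>a_j$. Set $r=2^j$ and
\[
\Delta(\ell)=\frac{c^{a'}_{ES}(\ell)-c^a_{ES}(\ell)}{a_j'-a_j}.
\]
Then $\Delta\ge0$ everywhere. Moreover, for large $r$ and uniformly in $a,a'$:
\begin{enumerate}
\item If $|\ell|\le r^{-\beta/2}$, then $\Delta(\ell)\ge c\,r^{-2-\beta}(\log r)^{-2}$.
\item If $|\ell|\le r^{-\beta/2}$ and $\gamma=\beta/2$, then $\Delta(\ell)\ge c\,r^{-2}$.
\item For all $\theta,p>0$, if $|\ell|\ge r^{-\gamma+\theta}$ then $\Delta(\ell)\le C_{\theta,p}\,r^{-p}$.
\end{enumerate}
\end{theorem}

The differentiability result of \cite{BMM2} rests on the study of one four-arm saddle point. Informally, $\Delta(\ell)$ counts \emph{pairs} of saddle points at level $\ell$, at distance of order $r$, which join the same two components.

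\subsection{Outline of the remainder of the paper}

In Section \ref{s:window} we set up the layer decomposition and prove Proposition \ref{p:window}. In Section \ref{s:smooth} we prove the first parts of Theorems \ref{t:as} and \ref{t:exp}. In Section \ref{s:mono} we prove Theorem \ref{t:mono} and deduce all the statements about singularities; this section uses Section \ref{s:smooth} only for the upper bound in Theorem \ref{t:exp}(2). Appendix \ref{app} contains routine moment and continuity estimates.

\section{The critical window}\label{s:window}

From now on $f$ satisfies Assumption \ref{a:main}. Constants $c,C$ may depend on $\beta$, on $(\Theta_j)$ and on auxiliary fixed parameters. They never depend on $a$, on the level, or on the scale.

\subsection{Layers and shifts}

Take independent white noises $W_j,W_j^0,W_j^1,W_j^2$ and let
\[
g_j=\Theta_j\star W_j+q*W_j^0+\psi_1*W_j^1+\psi_2*\Big(a_jW_j^1+\sqrt{1-a_j^2}\,W_j^2\Big).
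\]
This field has covariance $k_{\Theta_j}+k+a_jb$. For $r=2^j$ (a \emph{dyadic} scale) put $\sigma_r=r^{-\beta/2}$, and define the \emph{layer} $f_r=\sigma_rg_j(\cdot/r)$. We realise $f$ as $\sum_rf_r$, and write $f_{\le r}$ and $f_{>r}$ for the partial sums.

We view the noises of $f_r$ as dilated by the factor $r$. The values of $f_{\le r}$ on a set then depend only on the noises within distance $r$ of that set. Summing over layers,
\begin{equation}\label{e:tail}
\P\Big(\sup_{B(z,r)}|f_{>r}|>M\sigma_r\Big)\le Ce^{-cM^2}.
\end{equation}
In particular, at dyadic $R=r$ one may replace $f$ by $f_{\le r}$ in the definition of a window exponent.

For a finite family $v=(v^j)$ of $L^2$ functions, let $\xi_v=\sum_j\int v^j\,dW_j^0$. Shifting each $W_j^0$ by $v^j$ adds to $f$ the function
\[
h_v=\sum_j\sigma_{2^j}(q*v^j)(2^{-j}\cdot),
\]
and $f-\|v\|^{-2}\xi_vh_v$ is independent of $\xi_v$. By the Cameron-Martin theorem the shifted noise has density $e^{\xi_v-\|v\|^2/2}$. So if an event has probability $p$ for the shifted noise, it has probability at least $e^{-\|v\|^2}p^2$ for the original noise.

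Given $U\subset\R^2$ and $r=2^j$, let $v^j$ be the indicator of the $0.01$-neighbourhood of $U/r$, with the other entries zero. We call $h_v$ the \emph{bump of scale $r$ on $U$}. It takes values in $[0,\sigma_r]$, equals $\sigma_r$ on $U$, and vanishes at distance more than $r/50$ from $U$. Also $\|v\|\le C(1+\operatorname{diam}(U)/r)$ with $C$ absolute.

Since $f_{\le r}$ has non-negative covariance, it is positively associated \cite{Pit}. We use the following theorem of K\"ohler-Schindler and Tassion \cite[Theorem 1]{KST}. For each $\rho\ge1$ there is an increasing homeomorphism $\Psi_\rho$ of $[0,1]$ such that, for every positively associated bond percolation on $\Z^2$ which is invariant under the lattice symmetries, and every $n\ge1$,
\begin{equation}\label{e:rsw}
\P(\text{lengthwise crossing})\ge\Psi_\rho\big(\P(\text{widthwise crossing})\big)
\end{equation}
for the rectangle $[-\rho n,\rho n]\times[-n,n]$. Applying this to the edges of a fine lattice on which $f_{\le r}>\ell$, and letting the mesh tend to zero, gives \eqref{e:rsw} for $\{f_{\le r}>\ell\}$. At level $0$ a square is crossed with probability $1/2$. So any fixed pattern of rectangle crossings occurs in $\{f_{\le r}>0\}$ with probability bounded below by a constant depending only on the pattern.

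The oscillation on $B(z,20r)$ of any sum of layers above $r$ is at most $20\sigma_rX(z,r)$ relative to the value at $z$, where
\[
X(z,r)=\frac r{\sigma_r}\sum_{s>r}\ \sup_{B(z,20r)}|\nabla f_s| .
\]

\begin{lemma}\label{l:osc}
For any points $z_1,\dots,z_n$ and distinct dyadic $r_1,\dots,r_n$, we have $\E\exp\sum_iX(z_i,r_i)\le e^{Cn}$, where $C$ depends only on $\Lambda$.
\end{lemma}

\begin{proof}
For $s>r_i$ let $Y_{s,i}=s\sigma_s^{-1}\sup_{B(z_i,20r_i)}|\nabla f_s|$. Then $\E e^{Y_{s,i}}\le e^C$, and
\[
\sum_iX(z_i,r_i)\le\sum_s\sum_{i:r_i<s}\frac{r_i}sY_{s,i}.
\]
The inner sums are independent, and the weights in each add up to at most $1$. All the weights together add up to $n$. The claim follows from H\"older's inequality.
\end{proof}

\subsection{Decay of level lines}

The constant in the next exponent must not degenerate as $\beta\to0$. This is why we consider level lines and not excursion sets.

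\begin{lemma}\label{l:twoarm}
There is $\beta_0=\beta_0(\Lambda)\in(0,1/2]$ such that, for dyadic $r$, all $\ell$ and $1\le s\le t\le r$,
\[
\P\big(\{f_{\le r}=\ell\}\text{ connects }B(z,s)\text{ to }\partial B(z,t)\big)\le C(s/t)^{\beta_0}.
\]
\end{lemma}

\begin{proof}
Let $r_1<\dots<r_n$ be the powers of $16$ in $[s,t/20]$, and put $X_i=X(z,r_i)$ and $m_i=(f_{\le r}-f_{\le r_i})(z)$. By Lemma \ref{l:osc} there is $M=M(\Lambda)$ such that, with probability at least $1-e^{-n}$, at least half of the $X_i$ are at most $M$.

Let $E_i^\pm$ be the event that $\pm f_{\le r_i}>20M\sigma_{r_i}$ on a circuit in $A(z;10r_i,20r_i)$ surrounding $z$. By \eqref{e:rsw} and a shift by a multiple of a bump of scale $r_i$, we have $\P(E_i^\pm)\ge c(M)>0$.

The events $E_i^\pm$ depend on the noises of the layers $u\le r_i$ in $A(z;9r_i,21r_i)$. The pair $(X_k,m_k)$ depends on the noises of the layers $u>r_k$ in $B(z,20r_k+u)$. These collections are disjoint for all $i$ and $k$. So, given all the $(X_k,m_k)$, the pairs $(E_i^+,E_i^-)$ are independent and have their unconditional law.

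If $X_i\le M$ and the event $E_i^\pm$ with the sign of $m_i-\ell$ occurs, then $f_{\le r}-\ell$ does not vanish on the circuit. The probability in the statement is therefore at most $e^{-n}+(1-c(M))^{n/2}$.
\end{proof}

\subsection{Proof of Proposition \ref{p:window}}

Let $\gamma=\frac12\min\{\beta,\beta_0\}$, and let $r$ be large and dyadic. Let $F$ be the field $f_{\le r}$ built from white noises on the torus of side $16r$. On discs of radius $5r$ it has the same law as in the plane. Define
\[
T=\sup\{\ell:\{F>\ell\}\text{ contains a non-contractible loop}\}.
\]
One of $\{F>0\}$ and $\{F<0\}$ contains such a loop, so $\P(T\ge0)\ge1/2$.

For each dyadic $s\le r$, tile the torus by squares of side $s$. A \emph{block of scale $s$} consists of the noises of the layer $f_s$ in one of these squares. Let $F_i$ be the contribution of block $i$ to $F$, let $T^{(i)}$ be $T$ with that block resampled, and let $T'$ be an independent copy of $T$.

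The OSSS inequality \cite{OSSS} states that, if a randomised algorithm determines an event of a product space and reveals coordinate $i$ with probability at most $\delta_i$, then the probability that the event differs between two independent samples is at most
\[
\sum_i\delta_i\,\P(\text{resampling coordinate $i$ changes the event}).
\]
We apply it to $\{T>\ell\}$. Let $\Gamma$ be the union of the horizontal and vertical circles through a uniform point. To \emph{inspect} a unit square is to reveal all blocks which influence it. Inspect the squares meeting $\Gamma$. Then follow every level line of $\{F=\ell\}$ starting from $\Gamma$, inspecting squares as they are reached.

Cutting the torus along $\Gamma$ gives a square. Two of its boundary points in $\{F>\ell\}$ are connected in that set exactly when no discovered arc separates them. Every non-contractible loop meets $\Gamma$, so the algorithm determines the event.

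A block of scale $s$ is revealed only if the disc of radius $5s$ about its centre meets $\Gamma$ or is joined to $\Gamma$ by a level line. We apply Lemma \ref{l:twoarm} and average over the distance to $\Gamma$. This allows us to take $\delta_i=C(s/r)^{\beta_0}$ for every $\ell$. Integrating the OSSS inequality over $\ell$ gives
\begin{equation}\label{e:osss}
\E|T-T'|\le\sum_i\delta_i\,\E|T-T^{(i)}| .
\end{equation}

Almost surely $F$ is a Morse function with distinct critical values, by Bulinskaya's lemma. The threshold $T$ is a critical value, so $T=F(S)$ for a unique critical point $S$. Critical points move smoothly under $C^2$ perturbations, and $T$ is Lipschitz in the supremum norm. Hence the derivative of $T$ in a direction $h\in C^2$ is $h(S)$.

Rotate block $i$ into an independent copy through the angle $\pi/2$. At each angle the derivative of the field is a copy of $F_i$ which is independent of the current field. Therefore
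\[
\E|T-T^{(i)}|\le\frac\pi2\,\E\,\tau_i(S),\qquad\text{where }\tau_i(x)^2=\operatorname{Var}F_i(x).
\]
For every $x$, the sum of $\tau_i(x)$ over the blocks of scale $s$ is at most $C\sigma_s$. So \eqref{e:osss} yields
\[
\E|T-T'|\le C\sum_{s\le r}s^{-\gamma}(s/r)^{\beta_0}\le Cr^{-\gamma},
\]
and hence $\P(T\le-Mr^{-\gamma})\le C/M$.

A non-contractible loop crosses one of a bounded number of $3r\times r$ or $r\times3r$ rectangles widthwise. By positive association and symmetry, $\{f_{\le r}>-Mr^{-\gamma}\}$ crosses each such rectangle widthwise with probability tending to $1$ as $M\to\infty$, uniformly in $r$ and $a$. By \eqref{e:rsw} the same holds lengthwise. Gluing crossings and using \eqref{e:tail} completes the proof. \qed

\medskip
Outside the window, long level lines are very unlikely.

\begin{lemma}\label{l:off}
Let $\gamma$ be a window exponent and $\theta,p>0$. If $|\ell|\ge R^{-\gamma+\theta}$, then the probability that $\{f=\ell\}\cap B(4R)$ contains a path of diameter at least $R/20$ is at most $CR^{-p}$.
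\end{lemma}

\begin{proof}
By symmetry take $\ell>0$. Fix a small $\theta'>0$ with $\theta'(1+\gamma)<\theta$, and a dyadic $r$ of order $R^{1-\theta'}$. Call $z\in r\Z^2$ blocked if $f_{\le r}<Mr^{-\gamma}$ on a circuit in $A(z;10r,20r)$. These events have finite range of dependence, and their probability is close to $1$ if $M$ is large.

By a Peierls argument, $\{f_{\le r}\ge Mr^{-\gamma}\}\cap B(4R)$ contains a path of diameter $R/20$ with probability at most $CR^2e^{-cR/r}$. By \eqref{e:tail}, $|f_{>r}|\le R^{\theta'}\sigma_r$ on $B(4R)$, except with super-polynomially small probability. Finally, $Mr^{-\gamma}+R^{\theta'}\sigma_r<\ell$ for large $R$.
\end{proof}

\section{Smoothness of the excursion set density}\label{s:smooth}

We split $c_{ES}$ according to the diameters of the components. The sharp exponent requires an almost optimal bound on the number of large components, which we prove first.

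\subsection{The number of crossing components}

Let $N(y,s)$ be the number of components of $\{f>\ell\}\cap\overline{B(y,s)}$ which meet both $\overline{B(y,s/2)}$ and $\partial B(y,s)$. Put $n(s)=\sup_{\ell,a}\E N(0,s)$. By Lemma \ref{l:zeros},
\begin{equation}\label{e:crude}
\E N(y,s)^2\le C(1+s)^2\qquad(s\ge0.1).
\end{equation}

\begin{proposition}\label{p:count}
Under the hypotheses of Theorem \ref{t:exp}, $n(s)\le C_\theta s^{2\theta}$ for every $\theta>0$ and $s\ge1$.
\end{proposition}

The idea is that many crossing components would have to come close to each other at many places. A small shift would then merge more components than there are.

\begin{proof}
Take $\theta<1/4$ and $s$ large, and write $D=\overline{B(s)}$.

\emph{Step 1: a monotone functional.} Consider the components of $\{f>\ell\}\cap\overline{A(3s/4,s)}$. Let $N_0$ count those which meet $\partial D$, and $N'$ those which meet both boundary circles. Let $N_1$ count the components of $\{f>\ell\}\cap D$ which meet $\partial D$, and put $Y=N_0-N_1$. Then $0\le Y\le N'$. Covering the circle of radius $7s/8$ by small discs shows that $\E N'\le Cn(s/16)$.

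Adding a non-negative function supported in $B(3s/4)$ leaves $N_0$ and $N'$ unchanged, and can only increase $Y$. Conditioning on $f-\|v\|^{-2}\xi_vh_v$, we obtain
\begin{equation}\label{e:russo}
0\le\E[Y\xi_v]\le\|v\|\,\E N'\qquad\text{if $h_v\ge0$ is supported in }B(3s/4).
\end{equation}

Let $u\in[s^{1-2\theta},s^{1-\theta}]$ be a power of $16$ and let $z\in u\Z^2\cap B(0.65s)$. Let $h_{z,u}$ be the bump of scale $u$ on $B(z,20u)$, and $\xi_{z,u}$ the associated Gaussian variable. Let $h$ be a bump on $B(0.7s)$ whose scale is the largest dyadic number at most $s$. Then $\sum_zh_{z,u}\le C(s/u)^{\beta/2}h$. Apply the lower bound in \eqref{e:russo} to the difference of the two sides, and the upper bound to $h$. This gives
\begin{equation}\label{e:sum}
\sum_z\E[Y\xi_{z,u}]\le C(s/u)^{\beta/2}\,n(s/16).
\end{equation}

\emph{Step 2: merging.} Call $(z,u)$ \emph{good} if:
\begin{enumerate}
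\item[(i)] $X(z,u)\le M$;
\item[(ii)] both $\{f_{\le u}>-M\sigma_u\}$ and $\{f_{\le u}<M\sigma_u\}$ contain a circuit in $A(z;10u,20u)$ surrounding $z$;
\item[(iii)] $|\xi_{z,u}|\le M$.
\end{enumerate}
Let $N_{z,u}$ count the components of $\{f>\ell\}\cap D$ which meet both $B(z,10u)$ and $\partial D$.

Suppose that $(z,u)$ is good and $N_{z,u}\ge2$. With $m=f_{>u}(z)$, we have $f>m-21M\sigma_u$ on the first circuit and $f<m+21M\sigma_u$ on the second. The second circuit meets $\{f>\ell\}$, so $f>\ell-42M\sigma_u$ on the first. Adding $42Mh_{z,u}$ therefore joins all $N_{z,u}$ components, and increases $Y$ by at least $N_{z,u}-1$.

Given the part of $f$ independent of $\xi_{z,u}$, the variable $Y$ is a non-decreasing function $y$ of $\xi_{z,u}$. For a standard Gaussian $\xi$ with density $\varphi$ we have $\E[y(\xi)\xi]=\int\varphi\,dy$, and $\varphi$ is bounded below on bounded intervals. Using (iii), it follows that
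\begin{equation}\label{e:merge}
\E\big[(N_{z,u}-1)_+\mathbf 1_{(z,u)\text{ good}}\big]\le C(M)\,\E[Y\xi_{z,u}] .
\end{equation}

\emph{Step 3: good pairs cover.} Fix $x\in B(0.6s)$. For each of the $n\ge c\theta\log s$ values of $u$, take the point $z\in u\Z^2$ nearest to $x$. The events (ii) for these pairs are independent, and so are the events (iii). Each fails with probability at most $\delta(M)$, where $\delta(M)\to0$ as $M\to\infty$ because $\beta/2$ is a window exponent.

If no pair is good, one of the three conditions fails for at least $n/3$ pairs. By Lemma \ref{l:osc} this has probability at most $e^{Cn-Mn/3}+2^{n+1}\delta(M)^{n/3}$. We fix $M=M(\theta)$ so that this is at most $s^{-10}$. Now take a union bound over $x\in\Z^2$. Outside an event of probability $Cs^{-8}$, the discs $B(z,10u)$ of the good pairs cover $B(0.6s)$.

\emph{Step 4: recursion.} Suppose that they do. For $t\in[0.5s,0.6s]$, each component counted by $N(0,s)$ meets $\partial B(t)$. This circle meets at most $Cs^{2\theta}$ of the discs. Writing $N_{z,u}\le1+(N_{z,u}-1)_+$ and averaging over $t$,
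\[
N(0,s)\le Cs^{2\theta}+C\sum_{(z,u)\text{ good}}\frac us\,(N_{z,u}-1)_+ .
\]
Take expectations, using \eqref{e:sum} and \eqref{e:merge}, and using \eqref{e:crude} on the exceptional event. We find
\[
n(s)\le Cs^{2\theta}+Cs^{-\theta(1-\beta/2)}\,n(s/16).
\]
For large $s$ the coefficient of $n(s/16)$ is at most $1/2$, and the result follows by induction.
\end{proof}

\subsection{Proofs of Theorems \ref{t:as}(1) and \ref{t:exp}(1)}

For dyadic $r\ge2$, let $M_r(\ell)$ count the components of $\{f\ge\ell\}$ with diameter in $(r/2,r]$ whose lexicographically first point lies in $[0,r)^2$. For $r=1$ we count those with diameter at most $1$. Put $c_r=r^{-2}\E M_r$. By stationarity and monotone convergence, $c_{ES}=\sum_rc_r$. Each $c_r$ is bounded by the density of local maxima.

The variable $M_r(\ell)$ is determined by $f-\ell$ on $B(4r)$. If $h_v$ is the bump of scale $r$ on that disc, then $\|v\|\le C$ and
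\[
c_r(\ell+t\sigma_r)=r^{-2}\,\E\big[M_r(\ell)\,e^{-t\xi_v-t^2\|v\|^2/2}\big].
\]
The right side is entire in $t$. For $|t|\le1$ its modulus is at most $Cc_r(\ell+\sigma_r\operatorname{Re}t)$. Cauchy's estimates give, for every $i\ge0$,
\begin{equation}\label{e:cauchy}
|c_r^{(i)}(\ell)|\le C_i\,r^{i\beta/2}\sup_{|\ell'-\ell|\le\sigma_r}c_r(\ell').
\end{equation}

For $r\ge2$, $M_r$ is at most a sum of boundedly many variables $N(y,r/8)$. It vanishes unless $B(4r)$ contains a level line of diameter at least $r/2$. By Proposition \ref{p:window}, Lemma \ref{l:off} and \eqref{e:crude}, $c_r(\ell)$ decays faster than any power of $r$, uniformly for $\ell$ bounded away from zero. With \eqref{e:cauchy} this proves Theorem \ref{t:as}(1).

Under the hypotheses of Theorem \ref{t:exp}, Proposition \ref{p:count} gives $c_r\le Cr^{-2+2\theta}$ at all levels. By \eqref{e:cauchy} and interpolation, $\|c_r\|_{C^s}\le Cr^{-2+2\theta+s\beta/2}$. If $s<4/\beta$ and $\theta$ is small, this is summable over dyadic $r$. This proves Theorem \ref{t:exp}(1). \qed

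\section{Monotonicity and singularity}\label{s:mono}

Fix a level $\ell$, a scale $r=2^j$ and a large $L$. Write $\#O$ for the number of components of an open set $O$, and put
\[
N(h)=\#\big(\{h>\ell\}\cap B(L)\big).
\]
By Lemma \ref{l:zeros}, $\E N(f)/(\pi L^2)\to c_{ES}(\ell)$ as $L\to\infty$.

\subsection{The response to a change of covariance}

For $z\in\R^2$ and $i=1,2$, consider the shift of $W_j^0$ by $v_i(\cdot-z/r)$. It adds to $f$ the function $h_i^z=\sigma_r\psi_i((\cdot-z)/r)$. The associated variables $\xi_1^z,\xi_2^z$ are independent standard Gaussians. We often omit $z$. Note that:
\begin{itemize}
\item $h_1$ is supported in $B(z,0.11r)$, and $h_1\ge c\sigma_r$ on $B(z,0.09r)$;
\item $h_2$ is supported in $A(z;0.19r,0.91r)$, and $h_2\ge c\sigma_r$ on $A(z;0.21r,0.89r)$.
\end{itemize}
Define $G^z=\E[N(f)\,\xi_1^z\xi_2^z]$.

\begin{lemma}\label{l:formula}
With $a,a'$ as in Theorem \ref{t:mono}, and with $G^z$ evaluated at the parameter value $a_j=t$,
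\[
\E^{a'}N(f)-\E^aN(f)=r^{-2}\int_{a_j}^{a_j'}\int_{B(L+r)}G^z\,dz\,dt .
\]
\end{lemma}

\begin{proof}
We have
\[
\partial_{a_j}K^a(x-y)=r^{-2}\int\big(h_1^z(x)h_2^z(y)+h_2^z(x)h_1^z(y)\big)dz .
\]
Let $\Phi$ be a smooth function, with bounded derivatives, of finitely many values of $f$ in $B(L)$. Gaussian interpolation, followed by integration by parts in $W_j^0$, gives
\[
\partial_{a_j}\E\Phi=r^{-2}\int_{B(L+r)}\E\,D^2\Phi[h_1^z,h_2^z]\,dz=r^{-2}\int_{B(L+r)}\E[\Phi\,\xi_1^z\xi_2^z]\,dz .
\]
After integration in $a_j$ this is an identity between finite signed measures. It extends to $\Phi=N$ by the integrability in Lemma \ref{l:zeros}.
\end{proof}

Let $\mathcal D_M$ be the event that $|\xi_1|,|\xi_2|\le M$, and that some two distinct components of $\{f>\ell\}\cap B(L)$ are connected both in $\{f+Mh_1>\ell\}\cap B(L)$ and in $\{f+Mh_2>\ell\}\cap B(L)$. Let $N_{\rm gap}$ count the components of $\{f>\ell\}\cap B(L)\cap A(z;0.12r,0.18r)$ which cross this annulus.

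\begin{lemma}\label{l:super}
For every $M\ge1$, $\;c(M)\,\P(\mathcal D_M)\le G^z\le C\,\E(N_{\rm gap}-1)_+$.
\end{lemma}

\begin{proof}
Given open sets $O_1,O_2$, form the bipartite multigraph whose vertices are the components of $O_1$ and of $O_2$, and whose edges are the components of $O_1\cap O_2$. Its connected components correspond to those of $O_1\cup O_2$. When all the counts are finite, Euler's formula gives
\begin{equation}\label{e:mv}
\#(O_1\cup O_2)+\#(O_1\cap O_2)-\#O_1-\#O_2=\varkappa\ge0,
\end{equation}
where $\varkappa$ is the number of independent cycles of the graph.

Write $f=f^\perp+\xi_1h_1+\xi_2h_2$, and put $n(t_1,t_2)=N(f^\perp+t_1h_1+t_2h_2)$. For a rectangle $Q=[t_1,t_1']\times[t_2,t_2']$ let
\[
\mu(Q)=n(t_1',t_2')-n(t_1',t_2)-n(t_1,t_2')+n(t_1,t_2).
\]
The functions $h_1,h_2$ are non-negative with disjoint supports. So the excursion sets at the corners $(t_1',t_2')$ and $(t_1,t_2)$ are the union and the intersection of those at the other two corners. By \eqref{e:mv}, $\mu(Q)\ge0$. Since $\mu$ is additive, it is monotone in $Q$.

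Let $\xi_1',\xi_2'$ be further independent standard Gaussians, and let $Q$ have opposite corners $(\xi_1,\xi_2)$ and $(\xi_1',\xi_2')$. Expanding the product shows that
\begin{equation}\label{e:G}
4G^z=\E\big[\,|\xi_1-\xi_1'|\,|\xi_2-\xi_2'|\,\mu(Q)\big].
\end{equation}
On $\mathcal D_M$, the graph for the rectangle $[\xi_1,\xi_1+M]\times[\xi_2,\xi_2+M]$ has two parallel edges, so this rectangle has $\mu\ge1$. Restricting \eqref{e:G} to $\mathcal D_M\cap\{\xi_1',\xi_2'\ge2M\}$ gives the lower bound.

For the upper bound, split the excursion set at $(t_1,t_2)$ into its part $O_1$ inside $B(z,0.18r)$ and its part $O_2$ outside $\overline{B(z,0.12r)}$. The set $O_1$ does not depend on $t_2$, the set $O_2$ does not depend on $t_1$, and their intersection depends on neither. So by \eqref{e:mv} only $\varkappa$ contributes to $\mu(Q)$. An edge which lies on a cycle must cross the annulus, so $0\le\varkappa\le(N_{\rm gap}-1)_+$. Hence $\mu(Q)\le2(N_{\rm gap}-1)_+$. Since $N_{\rm gap}$ is a function of $f^\perp$, the claim follows from \eqref{e:G}.
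\end{proof}

\subsection{Two components joined in two places}

\begin{lemma}\label{l:lower}
There is $M$ such that, if $r$ is large, $B(z,r)\subset B(L)$ and $|\ell|\le\sigma_r$, then
\[
\P(\mathcal D_M)\ge c\,\sigma_r^2(\log r)^{-2}.
\]
If $\beta/2$ is a window exponent, then one can choose $M$ so that $\P(\mathcal D_M)\ge c$.
\end{lemma}

\begin{proof}
Take $z=0$ and $u=2^{-10}r$. Consider the two rectangular contours
\[
\mathcal F^+=\partial\big([0,\tfrac r2]\times[-\tfrac r4,\tfrac r4]\big),\qquad
\mathcal F^-=\partial\big([-\tfrac r4,\tfrac{3r}4]\times[0,\tfrac r2]\big).
\]
They meet only at $x_1=(0,0)$ and $x_2=(r/2,0)$, the midpoints of the left and right sides of $\mathcal F^+$. The top side of $\mathcal F^+$ lies inside $\mathcal F^-$, and the bottom side lies outside. We call $B(x_i,r/16)$ the $i$-th \emph{core}. On its $u$-neighbourhood, $h_i\ge c\sigma_r$.

Thicken each side of each contour to its $u$-neighbourhood in the supremum norm. We say that an inequality holds \emph{along} a contour if it holds on a lengthwise crossing of each of the four thickened sides.

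\emph{The general bound.} Let $W$ denote the noises of $f_{\le u}$, and let $W'$ be an independent copy. For $\omega=(\omega_1,\omega_2)\in[0,\pi/2]^2$, define $f^\omega$ by replacing $W$ with $W\cos\omega_i+W'\sin\omega_i$ in the $i$-th core. Each $f^\omega$ has the law of $f$, jointly with $(\xi_1,\xi_2)$. Consider the events:
\begin{enumerate}
\item[(a)] $f^{(0,0)}_{\le u}>2M\sigma_r$ along $\mathcal F^+$;
\item[(b)] $f^{(\pi/2,\pi/2)}_{\le u}<-2M\sigma_r$ along $\mathcal F^-$;
\item[(c)] $|f_{>u}|\le M\sigma_r$ on $B(r)$, and $|\xi_1|,|\xi_2|\le M$.
\end{enumerate}
They are independent. Indeed the contours are close only inside the cores, and there (a) uses $W$ while (b) uses $W'$. By \eqref{e:tail}, we can fix $M\ge1$ so that (c) has probability at least $1/2$. Events (a) and (b) then have probability at least $c$, by \eqref{e:rsw} and a shift by a multiple of a bump of scale $u$.

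With probability at least $1-1/r$ we also have
\begin{enumerate}
\item[(d)] $\sup_{\omega,i}\|\partial_{\omega_i}f^\omega\|_\infty\le C\log r$.
\end{enumerate}
So (a)--(d) hold together with probability at least $c$. Assume that they do.

Let $\Gamma$ and $\Gamma'$ be the crossings of the top and bottom sides of $\mathcal F^+$ given by (a). They lie in $\{f^\omega>\ell\}$ for every $\omega$. Call $\omega$ \emph{separating} if they lie in different components of $\{f^\omega>\ell\}\cap B(L)$. By (b) and (c), $(\pi/2,\pi/2)$ is separating. If $\omega_1=0$, the crossing of the left side joins $\Gamma$ to $\Gamma'$. If $\omega_2=0$, the crossing of the right side does. So such $\omega$ are not separating.

Divide $[0,\pi/2]$ into $n=\lceil C'\sigma_r^{-1}\log r\rceil$ equal steps. By (d), if $C'$ is large, one step in $\omega_i$ changes $f^\omega$ pointwise by at most $h_i$. Take a separating grid point $\omega$ which is minimal for the coordinatewise order. Both its coordinates are positive, and neither of its two predecessors is separating. Hence $\Gamma$ and $\Gamma'$ are connected in $\{f^\omega+h_i>\ell\}$ for $i=1$ and for $i=2$. So $\mathcal D_M$ holds for $f^\omega$. A union bound over the grid gives $n^2\,\P(\mathcal D_M)\ge c$, as required.

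\emph{The sharp bound.} If $\beta/2$ is a window exponent, there is $M\ge1$ such that the following hold with probability at least $1/2$: $f>-M\sigma_r$ along $\mathcal F^+$, $f<M\sigma_r$ along $\mathcal F^-$, and $|\xi_1|,|\xi_2|\le M$.

Let $h^+$ be the bump of scale $u$ on the part of the thickened $\mathcal F^+$ outside the cores. Let $h^-$ be the bump of scale $u$ on the whole of the thickened $\mathcal F^-$. Put
\[
\tilde f=f+3M(\sigma_r/\sigma_u)(h^+-h^-).
\]
Then $\tilde f<\ell$ along $\mathcal F^-$. On the crossings of $\mathcal F^+$, we have $\tilde f>\ell$ outside the cores and $\tilde f>-4M\sigma_r$ inside them. So $\Gamma$ and $\Gamma'$, the top and bottom crossings, lie in different components of $\{\tilde f>\ell\}$. For a constant $M'\ge M$, they are joined by adding either $M'h_1$ or $M'h_2$. Thus $\mathcal D_{M'}$ holds for $\tilde f$. The shift has bounded norm and does not change $\xi_1,\xi_2$, so $\P(\mathcal D_{M'})\ge c$.
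\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mono}]
By Lemmas \ref{l:super} and \ref{l:zeros}, $0\le G^z\le Cr$ for all $z$. Divide the identity of Lemma \ref{l:formula} by $\pi L^2$ and let $L\to\infty$. The points $z$ with $|z|>L-r$ do not contribute in the limit. Hence $\Delta\ge0$, and any bound on $G^z$ which is uniform in $a$, $L$ and $z\in B(L-r)$ is also a bound on $r^2\Delta(\ell)$.

Statements (1) and (2) now follow from Lemmas \ref{l:super} and \ref{l:lower}. For (3), note that if $N_{\rm gap}\ge2$ then a level line crosses the annulus $A(z;0.12r,0.18r)$. By Lemmas \ref{l:off} and \ref{l:zeros} and the Cauchy-Schwarz inequality, $\E(N_{\rm gap}-1)_+$ decays faster than any power of $r$.
\end{proof}

\subsection{Proofs of the singularity results}

\begin{proof}[Proof of Theorems \ref{t:as}(2) and \ref{t:exp}(2)]
Fix $m$. Choose a bounded function $\phi$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$, which is orthogonal to all polynomials of degree at most $m$. Let $\gamma$ be a window exponent and $\theta\in(0,\gamma)$. For $r=2^j$ put $\eta_j=r^{-\gamma+\theta}$ and
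\[
I_j(a)=\eta_j^{-1}\int\phi(\ell/\eta_j)\,c^a_{ES}(\ell)\,d\ell .
\]
Then $|I_j(a)|\le\|\phi\|_1\,\mathcal E_m(2\eta_j)$.

We apply Theorem \ref{t:mono}, noting that $\sigma_r\le\eta_j$. On $|\ell|\le\eta_j$ we have $\phi=1$ and $\Delta\ge0$, while on $|\ell|>\eta_j$ the function $\Delta$ is super-polynomially small. So for large $j$, and whatever the other parameters are, $I_j$ is an increasing function of $a_j$ with all difference quotients at least
\[
D_j=\begin{cases}
c\,\eta_j^{-1}r^{-2-3\beta/2}(\log r)^{-2}&\text{in general},\\
c\,r^{-2-\theta}&\text{if }\gamma=\beta/2 .
\end{cases}
\]
By Fubini's theorem, the set of $a$ with $|I_j(a)|\le j^{-2}D_j$ has measure at most $2j^{-2}$. By the Borel-Cantelli lemma, for almost every $a$,
\begin{equation}\label{e:bc}
\mathcal E_m(2\eta_j)\ge c\,j^{-2}D_j\qquad\text{for all large }j .
\end{equation}
This holds simultaneously for all $m$ and countably many $\theta$. Since $\mathcal E_m$ is non-decreasing and $\eta_j/\eta_{j+1}$ is constant, \eqref{e:bc} gives a bound for all small $\eta$.

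Take $\gamma=\frac12\min\{\beta,\beta_0\}$ and $\theta=\gamma/2$. We obtain Theorem \ref{t:as}(2) with $s_0=1+(4+3\beta)/\gamma$.

If $\gamma=\beta/2$, letting $\theta\to0$ in \eqref{e:bc} gives $\mathcal E_m(\eta)\ge\eta^{4/\beta+o(1)}$. For $m\ge4/\beta$ the reverse inequality follows from Theorem \ref{t:exp}(1) and Taylor's theorem.
\end{proof}

Corollary \ref{c:exp} follows from Theorem \ref{t:exp} and Proposition \ref{p:window}.

\begin{proof}[Proof of Theorem \ref{t:generic}]
Let $s_0=s_0(\beta+1,0)$ and fix an integer $m\ge s_0+1$. Let $U_n$ be the set of $K\in\mathcal K_\beta$ for which $\mathcal E_m(\eta)>\eta^{s_0+1}$ for some $\eta<1/n$. On $\bigcap_nU_n$ the functional $c_{ES}$ is not $m$ times differentiable at $0$. By Baire's theorem it suffices to show that each $U_n$ is open and dense.

By Lemma \ref{l:cont}, $c_{ES}(\ell)$ is continuous in $K$ for each $\ell$. Polynomials of degree at most $m$ which are bounded at $m+1$ points form a precompact set. Hence $\mathcal E_m(\eta)$ is lower semi-continuous in $K$, and $U_n$ is open.

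For density, let $K\in\mathcal K_\beta$. Convolving with a narrow rescaling of $q*q$, we may assume that $K$ is smooth. Let $\chi=(q*q)/(q*q)(0)$. Then $K_L=K\,\chi(\cdot/L)$ converges to $K$ in $\mathcal K_\beta$ as $L\to\infty$.

Write $K(x-y)=\langle\Psi(x),\Psi(y)\rangle$, with $\Psi$ a smooth map into a separable Hilbert space. Then $\Theta(x)=\|q\|_2^{-1}q(x)\Psi(Lx)$ is a kernel, and $K_L=k_\Theta(\cdot/L)$. For $\lambda>0$ consider
\[
K_L(x)+\lambda\sum_{j\ge0}2^{-j(\beta+1)}(k+a_jb)\big(2^{-j}x/L\big).
\]
This lies in $\mathcal K_\beta$, and converges to $K_L$ as $\lambda\to0$. It equals $\lambda K^a(\cdot/L)$, where $K^a$ satisfies Assumption \ref{a:main} with exponent $\beta+1$, with $\Theta_0=\lambda^{-1/2}\Theta$, and with $\Theta_j=0$ for $j\ge1$. Its excursion set density is therefore $L^{-2}c_{ES}^a(\lambda^{-1/2}\ell)$. By Theorem \ref{t:as}(2) it belongs to every $U_n$, for almost every $a$.
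\end{proof}

\appendix

\section{Moment bounds and continuity}\label{app}

Under Assumption \ref{a:main}, the variances of $f$ and of its directional derivatives are bounded below, and the $C^4$ norm of $f$ on a unit disc has Gaussian tails. Both facts are uniform in $a$. By Bulinskaya's lemma \cite{AW}, a given level is almost surely a regular value of $f$ and of its restriction to a given circle. The same is true of $f+h$ for a fixed smooth $h$. In particular all the component counts used above are almost surely finite.

\begin{lemma}\label{l:zeros}
Let $Z$ be the number of points at which $f=\ell$ on a circle of radius $s\ge0.1$. Then $\E Z^2\le C(1+s)^2$. Consequently \eqref{e:crude} holds, and $\E N_{\rm gap}^2\le Cr^2$. In the notation of Section \ref{s:mono}, $\E N(f)=\E N_{ES}(L,\ell)+O(L)$, and $\E[N(f)|\xi_1^z\xi_2^z|]$ is bounded uniformly in $a$ and $z$ for fixed $L$ and $r$.
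\end{lemma}

\begin{proof}
It suffices to bound the second moment of the number $Z'$ of such points on an arc of length at most $1$. Divide the arc into $n$ equal pieces. If $Z'\ge4n$ then some piece contains four of the points, so that $|f-\ell|\le Cn^{-4}\|f\|_{C^4}$ at its midpoint. Distinguishing whether $\|f\|_{C^4}\le\sqrt n$ or not, we get
\[
\P(Z'\ge4n)\le Cn^{-5/2}+Ce^{-cn}.
\]
This proves the first claim. At most $Z+1$ components meet the circle, which gives the next three.

For the last claim, use $|\xi_1\xi_2|\le\sum_\pm e^{\pm\xi_1\pm\xi_2}$. By the Cameron-Martin theorem it suffices to bound $\E N(f\pm h_1\pm h_2)$. Each component contains a critical point or reaches $\partial B(L)$, so the bound follows from the Kac-Rice formula \cite{AW}.
\end{proof}

The next lemma is a variant of the continuity theorem in \cite{KW}.

\begin{lemma}\label{l:cont}
For each $\ell$, the map $K\mapsto c_{ES}(\ell)$ is continuous on $\mathcal K_\beta$.
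\end{lemma}

\begin{proof}
The expected number of components meeting $\partial B(L)$ is at most $1+CL$, locally uniformly in $K$, by Rice's formula. The integral-geometric sandwich of \cite{NS} then gives $c_{ES}(\ell)=\E N_{ES}(L,\ell)/(\pi L^2)+O(1/L)$, locally uniformly in $K$. So it suffices to show that $\E N_{ES}(L,\ell)$ is continuous for fixed $L$.

If $K_n\to K$ in $\mathcal K_\beta$, the fields converge in law in $C^2(\overline{B(L)})$. Both $N_{ES}(L,\ell)$ and the number $N_c$ of critical points in $B(L)$ are almost surely continuous at the limiting field. By the Kac-Rice formula $\E N_c$ converges, so $N_c$ is uniformly integrable. Since $N_{ES}(L,\ell)\le N_c$, the claim follows.
\end{proof}

\end{document}
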